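\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}

\begin{document}

\title{Polytopes of $2$-triangulations in types A and B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sets of diagonals of a convex $n$-gon in which no $k+1$ cross pairwise form, after removal of the cone points, a simplicial sphere $\Delta^\ast_{n,k}$. The centrally symmetric such sets in a $2n$-gon form a sphere $\D^\ast_{n,k}$. For $k=1$ these spheres are realized by the associahedron and the cyclohedron. Jonsson, in type A, and Soll and Welker, in type B, conjectured that they are boundary complexes of polytopes for all $k$. For each fixed $k\geq 2$ this was known for only finitely many $n$.

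We prove both conjectures for $k=2$ and all $n$. The polytopes are polar to simple polytopes that are cut out of a simplex by explicit inequalities with integer coefficients. As a consequence, the ideal of Pfaffians of degree three of a generic skew-symmetric matrix and the ideal of $3$-minors of a generic square matrix have initial complexes that are joins of a simplex with the boundary of a simplicial polytope.
\end{abstract}

\maketitle

\section{Introduction and Basic Definitions}

The non-crossing sets of diagonals of a convex polygon are the faces of a polytope, the simplicial associahedron. If only sets of $k+1$ pairwise crossing diagonals are forbidden, one still obtains a sphere. Whether this sphere bounds a polytope has been a central question about generalized triangulations for more than twenty years. Soll and Welker \cite{SW} introduced the type-B version of the sphere, related it to determinantal ideals, and conjectured that it is polytopal too.

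Much of the work on the question has concerned the first open case, $k=2$. In type A, polytopes have been found for polygons with at most $10$ vertices, and complete fans for polygons with at most $13$ vertices. In this paper we settle the case $k=2$ for all polygons and in both types. The proofs are elementary and need no computation. We make no claim about $k\geq 3$.

The rest of this section fixes terminology. Section \ref{typea} reviews what is known in type A. Section \ref{typeb} introduces the type-B complex, defines the two families of polytopes and states the main results. These are proved in Sections \ref{proofA} and \ref{proofB}.

Let $\Delta$ be a simplicial complex all of whose facets have $d$ elements. Its faces with $d-1$ elements are called ridges. We call $\Delta$ a \emph{pseudomanifold} if every ridge lies in exactly two facets, and any two facets are joined by a sequence of facets in which consecutive members share a ridge. Every simplicial sphere is a pseudomanifold.

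A complex is \emph{polytopal} if it is isomorphic to the boundary complex of a simplicial polytope. Links in polytopal complexes are polytopal. A simple polytope $P$ is \emph{dual to} $\Delta$ if the poset of its nonempty faces, ordered by reverse inclusion, is isomorphic to $\Delta$. In this case the polar of $P$ shows that $\Delta$ is polytopal, and the normal fan of $P$ realizes $\Delta$ as a complete simplicial fan. See \cite{Zi} for these facts.

\section{Type-A $k$-Triangulations}\label{typea}

Number the vertices of a convex $n$-gon cyclically by $1,\dots,n$, and write $ij$ for the diagonal with ends $i<j$. Its length is $\min(j-i,\,n-j+i)$. Two diagonals cross if they have four distinct ends and these alternate around the polygon. A $(k+1)$-crossing is a set of $k+1$ pairwise crossing diagonals. Thus a $3$-crossing has the form
\begin{equation}\label{three}
\{i_1j_1,\ i_2j_2,\ i_3j_3\}\qquad\text{with}\qquad i_1<i_2<i_3<j_1<j_2<j_3 .
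\end{equation}
Only diagonals of length greater than $k$ occur in $(k+1)$-crossings. The complex $\Delta^\ast_{n,k}$ has these diagonals as its vertices, and its faces are the sets without a $(k+1)$-crossing. Its facets are the (type-A) $k$-triangulations. Their study goes back to Capoyleas and Pach \cite{CP}.

\begin{theorem}[\cite{Na,DKM,Jopre,PP,St}]\label{sphereA}
For $n\geq 2k+2$ the complex $\Delta^\ast_{n,k}$ is a simplicial sphere of dimension $k(n-2k-1)-1$.
\end{theorem}

\begin{conjecture}[Jonsson \cite{Jopre,Jo}]\label{conjA}
The complex $\Delta^\ast_{n,k}$ is polytopal.
\end{conjecture}

By \cite{PP,St} the complex $\Delta^\ast_{n,k}$ is a subword complex. The conjecture is therefore a case of the question of Knutson and Miller \cite[Question 6.4]{KM} whether spherical subword complexes are polytopal.

Conjecture \ref{conjA} holds for $k=1$, and for $n\leq 2k+3$, where one obtains simplices and cyclic polytopes (see \cite{PS}). Bokowski and Pilaud \cite{BP} proved it for $(n,k)=(8,2)$. Crespo Ruiz and Santos \cite{CS} proved it for $(9,2)$, $(10,2)$ and $(10,3)$, using rigidity matrices; see \cite{Cr} for a bipartite variant.

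Complete fans are known in some further cases. Bergeron, Ceballos and Labb\'e \cite{BCL} constructed them for $n=2k+4$, and Manneville \cite{Ma} for $k=2$ and $n\leq 13$. More cases with $n\le 13$ appear in \cite{CS}.

Recently Bossinger, Gorsky and Simental \cite{BGS} and Li \cite{Li} proved polytopality for double root free spherical subword complexes. That class does not contain the spheres of Theorem \ref{sphereA} with $k\geq 2$.

The complexes also have an algebraic meaning.

\begin{theorem}[\cite{JW}]\label{pfaffian}
Let $n\geq 2k+2$. The ideal of Pfaffians of degree $k+1$ of a generic skew-symmetric $n\times n$ matrix has an initial ideal which is the Stanley--Reisner ideal of the join of $\Delta^\ast_{n,k}$ with a simplex.
\end{theorem}

\section{Main results and type-B $k$-triangulations}\label{typeb}

Label the vertices of a regular $2n$-gon cyclically by $1,\dots,n,\bar 1,\dots,\bar n$, so that the half-turn exchanges $i$ and $\bar\imath$. The diagonals fall into two kinds of classes under the half-turn:
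\begin{itemize}
\item \emph{lateral} classes $(i,j)=\{ij,\ \bar\imath\bar\jmath\}$, where $1\leq i<j\leq n$, of length $j-i$;
\item \emph{transversal} classes $[i,j]=\{i\bar\jmath,\ j\bar\imath\}$, where $1\leq i\leq j\leq n$, of length
$$\ell(i,j):=n-(j-i).$$
\end{itemize}
The classes $[i,i]$ are the diameters. The complex $\D^\ast_{n,k}$ has the classes of length greater than $k$ as its vertices. A set of classes is a face if its union contains no $(k+1)$-crossing. The facets are the type-B $k$-triangulations.

Soll and Welker determined the dimension of this complex and showed that it is a homology sphere modulo $2$. Ceballos, Labb\'e and Stump identified it with a spherical subword complex.

\begin{theorem}[\cite{SW,CLS}]\label{sphereB}
For $1\leq k\leq n-1$ the complex $\D^\ast_{n,k}$ is a simplicial sphere of dimension $k(n-k)-1$.
\end{theorem}

\begin{conjecture}[Soll and Welker \cite{SW}]\label{conjB}
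The complex $\D^\ast_{n,k}$ is polytopal.
\end{conjecture}

For $k=1$ the polytope is the cyclohedron \cite{Si}. The cases $k=n-2$ and $k=n-1$ are proved in \cite{SW}; for $k=2$ they cover $n\leq 4$.

We now define the polytopes. Throughout, put
$$M:=9^n.$$
Both constructions use variables $r_i$ and $c_j$, the linear forms
$$z_m:=r_{m-1}+c_{m+1},\qquad z(i,j):=\sum_{i<m<j}z_m,$$
and, for $2\leq i\leq j-2$, the affine functions
\begin{equation}\label{deff}
f_{ij}:=3^{\,j-i}-z(i,j)+M^{\,j-i}(r_i+c_j).
\end{equation}

In type A let $n\geq 6$. Take $r_3,\dots,r_{n-3}$ and $c_4,\dots,c_{n-2}$ as coordinates on $\RR^{2n-10}$, and set $r_2=c_{n-1}=0$. The vertices of $\Delta^\ast_{n,2}$ are the diagonals $ij$ with $3\leq j-i\leq n-3$. To them we assign the functions
$$x_{1j}:=c_j,\qquad x_{in}:=r_i,\qquad x_{ij}:=f_{ij}\quad\text{if } i\neq 1 \text{ and } j\neq n.$$

\begin{theorem}\label{mainA}
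For every $n\geq 6$ the inequalities $x_v\geq 0$, one for each vertex $v$ of $\Delta^\ast_{n,2}$, define a simple polytope $P_n$ of dimension $2n-10$ that is dual to $\Delta^\ast_{n,2}$. In particular, Conjecture \ref{conjA} holds for $k=2$.
\end{theorem}

For example, $P_7$ consists of the nonnegative solutions of
\begin{align*}
c_4+r_3+c_5&\leq 27+M^3c_5,\\
r_3+c_5+r_4&\leq 27+M^3r_3,\\
c_4+r_3+c_5+r_4&\leq 81.
\end{align*}

In type B let $n\geq 3$. Take variables $r_1,\dots,r_n$ and $c_4,\dots,c_n$, and work in the affine space $H$ of dimension $2n-4$ given by
\begin{equation}\label{defH}
r_1+\dots+r_n+c_4+\dots+c_n=M.
\end{equation}
Put
$$u_1:=0,\qquad u_i:=r_n+\sum_{m=3}^{i}z_m\quad(2\leq i\leq n-1),\qquad u_n:=M,$$
and let $w(i,j):=u_i+M-u_j$ for $1\leq i\leq j\leq n$. For $i<j$ and $\ell=\ell(i,j)$ define
\begin{equation}\label{defg}
g_{ij}:=3^{\,n+\ell}-w(i,j)+M^{\,n+\ell}\,r_i+M^{\,2n+\ell}\,r_j .
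\end{equation}
The vertices of $\D^\ast_{n,2}$ are the classes of length at least $3$. To them we assign the functions
\begin{align*}
x_{(1,j)}&:=c_j, & x_{(i,j)}&:=f_{ij}\quad\text{if } i\geq 2,\\
x_{[i,i]}&:=r_i, & x_{[i,j]}&:=g_{ij}\quad\text{if } i<j.
\end{align*}

\begin{theorem}\label{mainB}
For every $n\geq 3$ the inequalities $x_v\geq 0$, one for each vertex $v$ of $\D^\ast_{n,2}$, define a simple polytope $Q_n\subset H$ of dimension $2n-4$ that is dual to $\D^\ast_{n,2}$. In particular, Conjecture \ref{conjB} holds for $k=2$.
\end{theorem}

All coefficients are integers with $O(n^2)$ digits. The normal fans of $P_n$ and $Q_n$ also solve the weaker fan realization problem for $k=2$.

The two theorems have consequences for initial ideals and for subword complexes.

\begin{corollary}\label{ideals}
Each of the following ideals has an initial ideal which is the Stanley--Reisner ideal of the join of a simplex with the boundary complex of a simplicial polytope:
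\begin{itemize}
\item the ideal of Pfaffians of degree $3$ of a generic skew-symmetric $n\times n$ matrix, for $n\geq 6$;
\item the ideal of $3$-minors of a generic $n\times n$ matrix, for $n\geq 3$.
\end{itemize}
\end{corollary}

\begin{proof}
The first case follows from Theorems \ref{pfaffian} and \ref{mainA}. For the second, Soll and Welker \cite{SW} showed that the ideal of $(k+1)$-minors has the join of $\D^\ast_{n,k}$ with a simplex as an initial complex, provided their conjectured formula for the number of facets of $\D^\ast_{n,k}$ holds. That formula was proved by Rubey and Stump \cite{RS}. Now apply Theorem \ref{mainB}.
\end{proof}

For the next statement, let $\mathbf c$ be a reduced word for a Coxeter element, and let $\mathbf w_\circ(\mathbf c)$ be the $\mathbf c$-sorting word of the longest element $w_\circ$, as in \cite{CLS}.

\begin{corollary}\label{subword}
In a finite Coxeter group of type A or B, let $\mathbf q$ be a subword of $\mathbf c^2\mathbf w_\circ(\mathbf c)$ that contains a reduced word for $w_\circ$. Then the subword complex of $\mathbf q$ and $w_\circ$ is polytopal.
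\end{corollary}

\begin{proof}
By \cite{CLS}, the subword complex of $\mathbf c^2\mathbf w_\circ(\mathbf c)$ is $\Delta^\ast_{n,2}$ in type $A_{n-5}$ and $\D^\ast_{n,2}$ in type $B_{n-2}$. The complex of $\mathbf q$ is the link of the face formed by the omitted letters.
\end{proof}

Several ingredients of the construction have precedents. Bounding interval sums by powers of $3$ goes back to the realization of the associahedron by Shnider and Stasheff \cite[Appendix B]{Sta}. The shape of \eqref{deff} was suggested by degenerating the bipartite rigidity matrix used in \cite{Cr}. The use of widely separated scales resembles the sewing construction of Shemer \cite{Sh}.

Both theorems will be deduced from the following standard principle, a form of which Rote, Santos and Streinu \cite{RSS} used for pointed pseudo-triangulations. It makes it unnecessary to find the vertex that belongs to a given $2$-triangulation. We only have to show that the inequalities of a $3$-crossing are never tight together.

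\begin{lemma}\label{recognition}
Let $\Delta$ be a pseudomanifold of dimension $d-1$ on the vertex set $V$, and let $x_v$, $v\in V$, be affine functions on a $d$-dimensional real affine space. Suppose that
\begin{itemize}
\item[(i)] $P=\{p : x_v(p)\geq 0\text{ for all }v\in V\}$ is nonempty and bounded, and
\item[(ii)] for every $p\in P$ the set $Z(p)=\{v\in V: x_v(p)=0\}$ is a face of $\Delta$.
\end{itemize}
Then $P$ is a simple $d$-dimensional polytope dual to $\Delta$.
\end{lemma}

\begin{proof}
By (i), $P$ is a polytope and has a vertex. At any vertex $p$ the linear parts of the $x_v$ with $v\in Z(p)$ have rank $d$, while $|Z(p)|\leq d$ by (ii). Hence $Z(p)$ is a facet of $\Delta$, and the $x_v$ with $v\in Z(p)$ form a system of affine coordinates. Near $p$ the polytope coincides with the nonnegative orthant in these coordinates. So $P$ is simple and $d$-dimensional.

For a nonempty face $F$ of $P$, let $Z(F)$ be the set of those $v$ for which $x_v$ vanishes on $F$. By (ii), the map $F\mapsto Z(F)$ embeds the poset of nonempty faces of $P$, ordered by reverse inclusion, in $\Delta$. By the first paragraph its image contains every subset of $Z(p)$, for every vertex $p$. It remains to show that every facet of $\Delta$ has the form $Z(p)$.

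Let $p$ be a vertex and $R\subset Z(p)$ a ridge. Then $R=Z(E)$ for an edge $E$ of $P$ at $p$. If $p'$ is the other end of $E$, then $Z(p')$ contains $R$ and differs from $Z(p)$. It is therefore the second facet of $\Delta$ containing $R$. Since any two facets are connected through ridges, all facets occur.
\end{proof}

\section{Proof of Theorem \ref{mainA}}\label{proofA}

The function $f_{ij}$ behaves as follows. It bounds $z(i,j)$ by about $3^{j-i}$ when $r_i$ and $c_j$ are very small. If it vanishes, then $r_i$ and $c_j$ are small enough to be neglected in every shorter diagonal with the same left or right end. Two crossing tight diagonals thus give an upper bound for the sum of the $z_m$ over their overlap. In a $3$-crossing, the middle diagonal is covered by its two overlaps, and the two upper bounds are too small for it to be tight.

The next lemma makes this precise. We use it with $t=n-1$ in type A and with $t=n$ in type B.

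\begin{lemma}\label{key}
Let $r_2,\dots,r_{t-2}$ and $c_4,\dots,c_t$ be nonnegative numbers with $z(2,t)\leq M$. Assume that $f_{ij}\geq 0$ whenever $2\leq i$, $j\leq t$ and $j-i\geq 3$. Then the following hold for all $i,j$ with $2\leq i$, $j\leq t$ and $j-i\geq 2$.
\begin{itemize}
\item[(a)] If $r_i\le M^{i-j}$ and $c_j\leq M^{i-j}$, then $z(i,j)\leq 3^{j-i}+2$.
\item[(b)] If $f_{ij}=0$, then $z(i,j)\geq 3^{j-i}$, and both $r_i$ and $c_j$ are at most $M^{i-j+1}$.
\item[(c)] If there are $a,b$ with $i<a<b<j$ such that $r_a\leq M^{a-j}$ and $c_b\leq M^{i-b}$, then $f_{ij}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $j-i=2$, then $z(i,j)=z_{i+1}=r_i+c_j$, so that $f_{ij}\geq 0$ holds in this case as well. Hence in all cases
$$z(i,j)\leq 3^{j-i}+M^{j-i}(r_i+c_j)\leq 3^{j-i}+2.$$

(b) Here $3^{j-i}+M^{j-i}(r_i+c_j)=z(i,j)\leq z(2,t)\leq M$, and all terms on the left are nonnegative.

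(c) Let $L=j-i\geq 3$ and suppose that $f_{ij}=0$. The numbers $b-i$ and $j-a$ lie between $2$ and $L-1$. By (b),
$$r_i\leq M^{1-L}\leq M^{i-b}\qquad\text{and}\qquad c_j\leq M^{1-L}\leq M^{a-j}.$$
So (a) applies to the pairs $i,b$ and $a,j$. It shows that $z(i,b)$ and $z(a,j)$ are both at most $3^{L-1}+2$. Since $a<b$, every $m$ with $i<m<j$ satisfies $m<b$ or $m>a$. Together with (b) this gives
$$3^L\leq z(i,j)\leq z(i,b)+z(a,j)\leq 2\cdot 3^{L-1}+4 .$$
Thus $3^{L-1}\leq 4$, which contradicts $L\geq 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
By Theorem \ref{sphereA}, the complex $\Delta^\ast_{n,2}$ is a pseudomanifold of dimension $2n-11$. We check the two conditions of Lemma \ref{recognition} with $d=2n-10$.

The origin lies in $P_n$. Every coordinate is one of the functions $x_v$ and so is nonnegative on $P_n$. Since $r_2=c_{n-1}=0$, the inequality $x_{2,n-1}\geq 0$ reads
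$$z(2,n-1)=r_3+\dots+r_{n-3}+c_4+\dots+c_{n-2}\leq 3^{n-3}.$$
Hence $P_n$ is bounded, and every point of $P_n$ satisfies the assumptions of Lemma \ref{key} with $t=n-1$.

Suppose that the three functions of a $3$-crossing \eqref{three} vanish at a point of $P_n$. We claim that
\begin{equation}\label{ends}
c_{j_1}\leq M^{\,i_2-j_1}\qquad\text{and}\qquad r_{i_3}\leq M^{\,i_3-j_2}.
\end{equation}
If $i_1=1$, then $c_{j_1}=0$. Otherwise $f_{i_1j_1}=0$, and Lemma \ref{key}(b) gives $c_{j_1}\leq M^{i_1-j_1+1}\leq M^{i_2-j_1}$. Likewise, if $j_3=n$, then $r_{i_3}=0$. Otherwise $f_{i_3j_3}=0$, and $r_{i_3}\leq M^{i_3-j_3+1}\leq M^{i_3-j_2}$. This proves \eqref{ends}.

We have $2\leq i_2<i_3<j_1<j_2\leq n-1$. Lemma \ref{key}(c), with $a=i_3$ and $b=j_1$, now gives $x_{i_2j_2}=f_{i_2j_2}>0$, a contradiction. Thus no set $Z(p)$ with $p\in P_n$ contains a $3$-crossing, and Lemma \ref{recognition} applies.
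\end{proof}

\section{Proof of Theorem \ref{mainB}}\label{proofB}

All variables are among the functions $x_v$ and so are nonnegative on $Q_n$. By \eqref{defH}, the set $Q_n$ is bounded. On $H$ we have $u_2=r_n$ and $u_n-u_{n-1}=r_1+r_{n-1}$. At every point of $H$ with nonnegative coordinates we therefore have
\begin{equation}\label{mono}
0=u_1\leq u_2\leq\dots\leq u_n=M .
\end{equation}
In particular, the numbers $w(i,j)$, and the numbers $z(i,j)=u_{j-1}-u_i$ for $2\leq i<j\leq n$, lie between $0$ and $M$.

At the point with all $r_i=M/n$ and all $c_j=0$, each $f_{ij}$ and each $g_{ij}$ contains a positive term of size at least $M^2/n\geq M$. Hence this point lies in $Q_n$, and condition (i) of Lemma \ref{recognition} holds.

For the rest of the section fix a point of $Q_n$. It satisfies the assumptions of Lemma \ref{key} with $t=n$. Call a class $v$ of length at least $3$ \emph{tight} if $x_v$ vanishes at this point. We first prove the counterparts of Lemma \ref{key}(a) and (b) for transversal classes.

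\begin{lemma}\label{trans}
Let $1\leq i\leq j\leq n$ and $\ell=\ell(i,j)$.
\begin{itemize}
\item[(a)] If $i<j$, $r_i\leq M^{-n-\ell}$ and $r_j\leq M^{-2n-\ell}$, then $w(i,j)\leq 3^{n+\ell}+2$.
\item[(b)] If $[i,j]$ is tight, then
$$w(i,j)\geq 3^{n+\ell},\qquad r_i\leq M^{1-n-\ell},\qquad r_j\leq M^{1-2n-\ell}.$$
In particular, $r_i$ and $r_j$ are at most $M^{-n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{defg} it suffices to know that $g_{ij}\geq 0$. For $\ell\geq 3$ this is a defining inequality of $Q_n$. There are three pairs with $\ell\leq 2$, and for them
$$w(1,n)=0,\qquad w(2,n)=r_n,\qquad w(1,n-1)=r_1+r_{n-1}.$$
In each of these cases $w(i,j)\leq r_i+r_j$, so again $g_{ij}\geq 0$.

(b) If $i=j$, then $r_i=0$, $\ell=n$ and $w(i,i)=M=3^{2n}$. If $i<j$, then
$$3^{n+\ell}+M^{n+\ell}r_i+M^{2n+\ell}r_j=w(i,j)\leq M,$$
and all terms on the left are nonnegative.
\end{proof}

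\begin{lemma}\label{pair}
Let $[i,j]$ and $[i',j']$ be tight classes of lengths $\ell$ and $\ell'$, with $i<i'$ and $j<j'$.
\begin{itemize}
\item[(a)] We have $w(i,j')\leq 3^{\,n+\min(\ell,\ell')-1}+2$.
\item[(b)] If $p\in\{i,j\}$, $p'\in\{i',j'\}$ and $p<p'$, then $u_{p'}-u_p>3^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $i<j'$ and
$$\ell(i,j')=\ell-(j'-j)=\ell'-(i'-i)\leq\min(\ell,\ell')-1.$$
Lemma \ref{trans}(b) gives
$$r_i\leq M^{1-n-\ell}\leq M^{-n-\ell(i,j')},\qquad r_{j'}\leq M^{1-2n-\ell'}\leq M^{-2n-\ell(i,j')}.$$
The claim follows from Lemma \ref{trans}(a).

(b) By (a) and Lemma \ref{trans}(b),
\begin{align*}
u_{i'}-u_i&=w(i',j')-w(i,j')\geq 2\cdot3^{n+\ell'-1}-2>3^n,\\
u_{j'}-u_j&=w(i,j)-w(i,j')\geq 2\cdot3^{n+\ell-1}-2>3^n.
\end{align*}
By \eqref{mono}, also $u_{j'}-u_i\geq u_{i'}-u_i>3^n$.

There remains the case $p=j<i'=p'$. It is here that the two different exponents in \eqref{defg} are needed. We have $\ell(j,j')=\ell'-(i'-j)\leq\ell'-1<n$. So Lemma \ref{trans}(b) gives
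$$r_j\leq M^{-2n}\leq M^{-n-\ell(j,j')},\qquad r_{j'}\leq M^{1-2n-\ell'}\leq M^{-2n-\ell(j,j')}.$$
By Lemma \ref{trans}(a), $w(j,j')\leq 3^{n+\ell'-1}+2$. Therefore
$$u_{i'}-u_j=w(i',j')-w(j,j')\geq 2\cdot3^{n+\ell'-1}-2>3^n,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
By Theorem \ref{sphereB}, the complex $\D^\ast_{n,2}$ is a pseudomanifold of dimension $2n-5$. We have checked condition (i) of Lemma \ref{recognition}, so it remains to check condition (ii).

Suppose that three diagonals from tight classes form a $3$-crossing. A diagonal with two unbarred ends does not cross a diagonal with two barred ends. After a half-turn we may therefore assume that all lateral diagonals among the three have unbarred ends. The cyclic order of the vertices gives two rules:
\begin{itemize}
\item $ab$ crosses $p\bar q$ if and only if $a<p<b$;
\item $p\bar q$ crosses $p'\bar q'$ if and only if $(p'-p)(q'-q)>0$.
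\end{itemize}
The class of $p\bar q$ is $[\min(p,q),\max(p,q)]$. If $p<p'$ and $q<q'$, then both the minimum and the maximum increase strictly. So Lemma \ref{pair} applies to the classes of any two transversal diagonals in the $3$-crossing.

We also note that a tight lateral class $(a,b)$ satisfies
\begin{equation}\label{col}
c_b\leq M^{\,a-b+1}.
\end{equation}
Indeed, $c_b=0$ if $a=1$, and otherwise this is Lemma \ref{key}(b).

We distinguish three cases.

\smallskip
\noindent(Case 1) \emph{No diagonal is lateral.}
The three classes are $[i_s,j_s]$, $s=1,2,3$, with $i_1<i_2<i_3$ and $j_1<j_2<j_3$. Let $\ell=\ell(i_2,j_2)$. From the definition of $w$,
$$w(i_1,j_2)+w(i_2,j_3)=w(i_2,j_2)+w(i_1,j_3)\geq w(i_2,j_2).$$
By Lemma \ref{pair}(a), the left side is at most $2\cdot 3^{n+\ell-1}+4$. By Lemma \ref{trans}(b), the right side is at least $3^{n+\ell}$. This is impossible, since $3^{n+\ell-1}>4$.

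\smallskip
\noindent(Case 2) \emph{Exactly one diagonal is lateral.}
The diagonals are $ab$, $p\bar q$ and $p'\bar q'$, with $a<p<p'<b$ and $q<q'$. In particular $p\geq 2$ and $b-p\geq 2$. Lemma \ref{trans}(b) gives $r_p\leq M^{-n}\leq M^{p-b}$, and \eqref{col} gives $c_b\leq M^{p-b}$. By Lemma \ref{key}(a),
$$z(p,b)\leq 3^{b-p}+2\leq 3^{n-2}+2<3^n.$$
On the other hand, \eqref{mono} and Lemma \ref{pair}(b) give
$$z(p,b)=u_{b-1}-u_p\geq u_{p'}-u_p>3^n,$$
a contradiction.

\smallskip
\noindent(Case 3) \emph{At least two diagonals are lateral.}
We can name two of them $i_1j_1$ and $i_2j_2$ in such a way that the third diagonal has an end $i_3$ with
$$i_1<i_2<i_3<j_1<j_2,$$
and is either transversal or equal to $i_3j_3$ with $j_2<j_3\leq n$. In the first situation Lemma \ref{trans}(b) gives $r_{i_3}\leq M^{-n}$. In the second, Lemma \ref{key}(b) gives $r_{i_3}\leq M^{i_3-j_3+1}$. In both, $r_{i_3}\leq M^{i_3-j_2}$. Moreover $c_{j_1}\leq M^{i_2-j_1}$ by \eqref{col}. Since $i_2\geq 2$, Lemma \ref{key}(c) yields $x_{(i_2,j_2)}=f_{i_2j_2}>0$, a contradiction.

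\smallskip
Hence the tight classes form a face of $\D^\ast_{n,2}$, and Lemma \ref{recognition} completes the proof.
\end{proof}

\end{document}
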